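\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\Self}{\mathsf{Self}}
\newcommand{\ALCself}{\ALC_{\Self}}
\newcommand{\ExpTime}{\textnormal{\textsc{ExpTime}}}
\newcommand{\TwoExpTime}{\textnormal{\textsc{2ExpTime}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathrm{A}}
\newcommand{\cB}{\mathrm{B}}
\newcommand{\Bits}{\mathbf{Bits}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Shift}{\mathsf{Shift}}
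\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\ind}{\mathtt{o}}
\newcommand{\depth}{\mathrm{depth}}

\title{Selfishness at a Discount:\\ A Short Proof that Conjunctive Query Entailment\\ for $\ALCself$ is \TwoExpTime-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conjunctive query entailment is \ExpTime-complete for the description logic $\ALC$. Bednarczyk and Rudolph showed that it becomes \TwoExpTime-hard once the $\Self$ operator is added.

We give a short, self-contained proof of their theorem. The reduction from alternating Turing machines has five axiom schemes, one role name and one occurrence of $\Self$. Its intended models are trees with loops only at the leaves. Head positions are not stored, and a whole step of the machine is verified by one equality test on bit strings, which the query performs by comparing depths.
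\end{abstract}

\section{Introduction}

Description logics (DLs)~\cite{dlbook} are used to formulate ontologies, and conjunctive queries (CQs) are the basic means of accessing data through them. The cost of deciding whether a knowledge base entails a CQ depends sharply on the available constructors. The problem is \ExpTime-complete for $\ALC$~\cite{Lutz08}, but \TwoExpTime-hard with inverse roles~\cite{Lutz08}, with transitive roles and role hierarchies~\cite{ELOS09}, and even with two transitive roles alone~\cite{IJMM25}.

Bednarczyk and Rudolph~\cite{BR21,BR23} added the $\Self$ operator to this list. Their result is remarkable because $\exists r.\Self$ says so little: it holds at the elements that are their own $r$-successors. Their proof stores tapes of length $2^N$ in binary trees with two role names per level and loops at every node. It builds the intended models in four layers, each with its own axiomatisation and homomorphism lemma. Much of this machinery maintains the current and previous head positions and the letters found there.

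\paragraph{Our results.}
We reprove the theorem (Theorem~\ref{thm:main}), assuming only that alternating exponential space equals \TwoExpTime. Three changes make the proof simpler.
\begin{enumerate}
\item \emph{Loops occur only at leaves.} A walk that ends at an inner node then measures depth exactly. This suffices for comparing addresses, so one role name replaces the $2N+3$ of~\cite{BR21}, and levels need no markers.
\item \emph{Positions are counted from the head.} The head is always at position $0$, so there is no head position to store, broadcast or compare.
\item \emph{Each cell names one position--letter pair that must not occur on the previous tape.} Miscopying a letter and misreading the scanned letter become the same error, namely the equality of two bit strings. The query treats the letter as one more address bit.
\end{enumerate}
Five axiom schemes, written with a few abbreviations, take the place of the more than fifty in the arXiv version of~\cite{BR21}. We read an accepting run directly off an arbitrary countermodel, without constructing homomorphisms. As a by-product, the bound holds for one role name, one occurrence of $\Self$, and queries of treewidth two.

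Several ingredients come from earlier work. The plan of generating configuration trees by axioms and finding errors by a query is due to Lutz~\cite{Lutz08} and is also followed in~\cite{BR21}. Our query is closest to that of Eiter, Lutz, Ortiz and \v{S}imkus~\cite{ELOS09}, which was adapted in~\cite[Section~3]{IJMM25}. From their construction we take the idea that a cell carries information about the previous tape, and the comparison of bits through complementary labels on two nodes and paths from a common ancestor. Related distance tests are used for queries over trees in~\cite{BMS08}. Moving the tape instead of the head is folklore, and forcing a binary tree by a short formula is standard in modal logic~\cite{Ladner77}. Our contribution is to observe that loops at the leaves support this comparison without transitivity or role hierarchies, and to give an encoding in which the query has nothing else to check.

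\section{Preliminaries}

\paragraph{DLs.}
The \emph{concepts} of $\ALCself$ are given by
\[
C,D ::= \top \mid P \mid \neg C \mid C\sqcap D \mid \exists r.C \mid \exists r.\Self,
\]
where $P$ is a concept name and $r$ a role name. An \emph{interpretation} $\I$ has a non-empty domain and assigns a subset $P^\I$ to each concept name, a binary relation $r^\I$ to each role name, and an element $\ind^\I$ to each individual name. Boolean operators have their usual meaning, and
\[
(\exists r.C)^\I=\{e \mid (e,e')\in r^\I \text{ for some } e'\in C^\I\},\qquad
(\exists r.\Self)^\I=\{e\mid (e,e)\in r^\I\}.
\]
We use the abbreviations $\bot$, $\sqcup$, $\to$, $\leftrightarrow$ and $\forall r.C:=\neg\exists r.\neg C$. A \emph{knowledge base} (KB) is a finite set of inclusions $C\sqsubseteq D$ and assertions $C(\ind)$ or $r(\ind,\ind')$. Its \emph{models} are the interpretations in which, respectively, $C^\I\subseteq D^\I$, $\ind^\I\in C^\I$ and $(\ind^\I,{\ind'}^\I)\in r^\I$.

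From now on we use one role name $r$. A \emph{walk of length $m$} is a sequence $e_0,\dots,e_m$ of elements, possibly with repetitions, whose consecutive pairs are in $r^\I$. We write $\forall r^m.C$ for $C$ preceded by $m\ge 0$ copies of $\forall r$.

\paragraph{Queries.}
A \emph{CQ} $q$ is a conjunction of atoms $P(x)$ and $r(x,y)$ over variables. A \emph{match} of $q$ in $\I$ is an assignment of elements to the variables that makes all atoms true. We write $\I\models q$ if there is a match, and $\K\models q$ if $\I\models q$ for all models $\I$ of the KB $\K$. \emph{CQ entailment} is the problem of deciding $\K\models q$, given $\K$ and $q$. For $m\geq 1$, the expression $r^m(x,y)$ abbreviates a path of $m$ atoms with fresh inner variables. It asks for a walk of length $m$ from $x$ to $y$.

\subsection{Alternating Turing Machines}

An \emph{ATM} $\M$ consists of a number $N\ge1$ written in unary, a finite set of states with an initial state $s_I$, and a set $T$ of transitions. Two states are \emph{final}: the accepting state $s_A$ and the rejecting state $s_R$. Every other state is either existential or universal. A \emph{transition} $t=(s,a,b,s_t,d)$ reads $a\in\{0,1\}$ in the non-final state $s$, writes $b\in\{0,1\}$, enters state $s_t$, and moves the head by $d\in\{-1,+1\}$. For every non-final $s$ and every letter $a$, the set $T(s,a)$ of transitions that read $a$ in $s$ is required to be non-empty.

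\emph{Positions} are integers modulo $2^N$, and all arithmetic on positions is modulo $2^N$. A \emph{tape} is a map $\tau$ from positions to $\{0,1\}$, where $\tau(p)$ is the letter $p$ places to the right of the head. Thus $t=(s,a,b,s_t,d)$ turns $\tau$ into the tape
\[
\tau^t(p):=\begin{cases} b & \text{if } p+d=0,\\ \tau(p+d) & \text{otherwise.}\end{cases}
\]
A \emph{configuration} is a pair $(s,\tau)$ of a state and a tape. If $s$ is non-final, each $t\in T(s,\tau(0))$ \emph{produces} the \emph{successor} $(s_t,\tau^t)$. The initial configuration has state $s_I$ and the all-zero tape. We require that no infinite sequence of successors starts from it.

A \emph{run} is a finite tree of configurations whose root is the initial one. An existential node $(s,\tau)$ has one child, produced by some $t\in T(s,\tau(0))$. A universal node has one child produced by each such $t$. Final nodes are leaves. The run is \emph{accepting} if all its leaves have state $s_A$, and $\M$ \emph{accepts} if it has an accepting run.

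\begin{fact}[Chandra, Kozen and Stockmeyer~\cite{CKS81}]\label{fact:atm}
For each language $L$ in \TwoExpTime{} there is a polynomial-time map from words $w$ to ATMs $\M_w$ such that $w\in L$ iff $\M_w$ accepts.
\end{fact}

This is the equality $\textsc{AExpSpace}=\TwoExpTime$ with the usual normalisations. Take a one-tape alternating machine for $L$ that works in exponential space, add a step counter so that all computations halt, and encode its alphabet in binary. Add states that first write the code of $w$, and choose $N$ so that the machine stays within $2^N$ consecutive cells. Joining the ends of this segment and numbering its cells from the head does not affect the computation.

\section{An Overview of the Reduction}

Fix an ATM $\M$. We construct a KB $\K_\M$ and a CQ $q_\M$ such that $\M$ accepts iff $\K_\M\not\models q_\M$.

The intended model is an accepting run with a binary tree attached to each node. The $2^N$ leaves of such a tree are \emph{cells}. Each cell carries two position--letter pairs. Its \emph{entry} says what is written on the current tape, and its \emph{veto} says what must not have been written on the previous one. For a given transition, the relation between the two pairs is a Boolean condition on the cell (Section~\ref{sec:cells}).

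The KB generates the trees and imposes this condition (Section~\ref{sec:kb}). The only error it leaves possible is a \emph{conflict}: an entry of one configuration equals a veto of the next. The query finds conflicts with the help of one extra node below each cell, which has a loop and the complementary bits (Section~\ref{sec:query}).

\section{Entries and Vetoes}\label{sec:cells}

Let $\Bits:=\{\cA_i,\cB_i\mid 0\le i\le N\}$ be a set of concept names. We read membership in a concept as the bit $1$ and non-membership as $0$. The \emph{entry} of an element of an interpretation is the pair $(p,c)$, where $\cA_1,\dots,\cA_N$ give the binary digits of the position $p$, least significant first, and $\cA_0$ gives the letter $c$. Its \emph{veto} $(p',c')$ is read in the same way from $\cB_1,\dots,\cB_N$ and $\cB_0$.

For a transition $t=(s,a,b,s_t,d)$, the concept $\Step_t$ is to express that
\begin{equation}\label{eq:step}
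p'=p+d,\qquad \text{if $p'=0$ then $c=b$ and $c'=1-a$},\qquad \text{if $p'\ne0$ then $c'=1-c$}.
\end{equation}
Adding one to a position flips exactly those digits below which all digits are $1$. Hence $p'=p+1$ is expressed by
\[
\Shift_{+1}:=\bigsqcap_{i=1}^N\Big((\cA_i\leftrightarrow\neg\cB_i)\leftrightarrow\bigsqcap_{j=1}^{i-1}\cA_j\Big),
\]
where the empty conjunction is $\top$. Exchanging $\cA$ and $\cB$ gives $\Shift_{-1}$. With $\Zero:=\bigsqcap_{i=1}^N\neg\cB_i$, $P^1:=P$ and $P^0:=\neg P$, we can therefore put
\[
\Step_t:=\Shift_d\sqcap\big(\Zero\to(\cA_0^{b}\sqcap\cB_0^{1-a})\big)\sqcap\big(\neg\Zero\to(\cA_0\leftrightarrow\neg\cB_0)\big).
\]

\begin{lemma}\label{lem:step}
Let $\tau$ be a tape and $t=(s,a,b,s_t,d)$ a transition. If an element satisfying $\Step_t$ has entry $(p,c)$ and veto $(p',c')$, then
\[
\tau(p')\ne c'\quad\Longleftrightarrow\quad c=\tau^t(p)\ \text{ and }\ \big(p'\neq0 \text{ or } \tau(0)=a\big).
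\]
\end{lemma}
\begin{proof}
Use~\eqref{eq:step}. If $p'\ne0$, both sides say that $c=\tau(p+d)$. If $p'=0$, then $c=b=\tau^t(p)$, and both sides say that $\tau(0)=a$.
\end{proof}

\section{From Cells to Accepting Runs}\label{sec:kb}

We first define the intended models and then give the axioms. Besides $\Bits$, we use the concept names $\Cell$, $\Conf$, and $\St_s$ for each state $s$.

\begin{definition}[computation tree]\label{def:tree}
The \emph{computation tree} of an accepting run is the following interpretation. Place a new root, named by the individual $\ind$, above the root of the run. Then treat each run node $e$, with configuration $(s,\tau)$, as follows.
\begin{itemize}
\item Label $e$ with $\Conf$ and $\St_s$. Give it an extra child, and make that child the root of a full binary tree of height $N$. Label the leaves of this binary tree with $\Cell$.
\item For each position $p$, give the entry $(p,\tau(p))$ to the leaf reached by following the digits of $p$, least significant first. If $e$ was produced by a transition that reads $a$ and moves by $d$, give this leaf the veto $(0,1-a)$ when $p+d=0$, and $(p+d,1-\tau(p))$ otherwise. If $e$ is the root of the run, use the veto $(0,0)$.
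\item Give each of these leaves one child, its \emph{tip}. Label the tip with exactly those names from $\Bits$ that its parent lacks.
\end{itemize}
There are no other labels. The role $r$ consists of all parent--child pairs and a loop at every tip.
\end{definition}

For a concept $C$ and a state $s$, we abbreviate
\begin{align*}
\Tree(C)&:=\forall r^N.(\Cell\sqcap C)\ \sqcap\ \bigsqcap_{i=1}^N\forall r^{i-1}.\big(\exists r.\forall r^{N-i}.\cA_i\ \sqcap\ \exists r.\forall r^{N-i}.\neg\cA_i\big),\\
\Next(s,C)&:=\exists r.\big(\Conf\sqcap\St_s\sqcap\exists r.\Tree(C)\big).
\end{align*}
The KB $\K_\M$ consists of the following axioms and is computable from $\M$ in polynomial time.
\begin{align}
&\Cell\sqsubseteq(\exists r.\exists r.\Self)\sqcap\bigsqcap_{P\in\Bits}(P\sqcup\forall r.P) \tag{Tip}\label{ax:tip}\\
&\Next(s_I,\neg\cA_0)(\ind) \tag{Init}\label{ax:init}\\
&\St_s\sqsubseteq\bigsqcup_{a\in\{0,1\}}\ \bigsqcup_{t\in T(s,a)}\Next(s_t,\Step_t) \qquad\text{for existential } s \tag{Exist}\label{ax:ex}\\
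&\St_s\sqsubseteq\bigsqcup_{a\in\{0,1\}}\ \bigsqcap_{t\in T(s,a)}\Next(s_t,\Step_t) \qquad\text{for universal } s \tag{Univ}\label{ax:un}\\
&\St_{s_R}\sqsubseteq\bot \tag{NoReject}\label{ax:rej}
\end{align}

\begin{definition}[conflict]
In any interpretation $\I$, a \emph{cell of} an element $e$ is a member of $\Cell^\I$ reachable from $e$ by a walk of length $N+1$. A \emph{conflict} consists of a walk $e^-,e,e'$ with $e,e'\in\Conf^\I$, a cell $f$ of $e$, and a cell $f'$ of $e'$, such that the entry of $f$ equals the veto of $f'$.
\end{definition}

In a computation tree, the cells of a run node are exactly the leaves of its own binary tree: those attached to later run nodes are too far away. The next two lemmas show that $\M$ accepts iff $\K_\M$ has a model without conflicts.

\begin{lemma}\label{lem:model}
Every computation tree is a model of $\K_\M$ without conflicts.
\end{lemma}
\begin{proof}
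The only $r$-successor of a cell is its tip, which has a loop and the complementary bits. This gives~\eqref{ax:tip}. Axiom~\eqref{ax:rej} holds because the run is accepting.

Let $e$ be a run node with state $s$. Put $C:=\Step_t$ if $e$ was produced by $t$, and $C:=\neg\cA_0$ if $e$ is the root of the run. All cells of $e$ satisfy $C$: in the first case~\eqref{eq:step} follows from the choice of vetoes and the definition of $\tau^t$, and in the second case the tape is all-zero. The binary tree of $e$ has no loops, and its $i$-th branching decides $\cA_i$ at the cells. So its root satisfies $\Tree(C)$, and the parent of $e$ satisfies $\Next(s,C)$. This gives~\eqref{ax:init}. It also gives~\eqref{ax:ex} and~\eqref{ax:un}, with the scanned letter as $a$.

In a conflict, $e$ would be a run node with some tape $\tau$, and $e'$ a child produced by a transition $t$ that reads $\tau(0)$. Each cell of $e'$ satisfies $\Step_t$ and has an entry of the form $(p,\tau^t(p))$. By Lemma~\ref{lem:step}, its veto $(p',c')$ satisfies $\tau(p')\ne c'$, so it is not the entry of any cell of $e$.
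\end{proof}

\begin{lemma}\label{lem:run}
If $\K_\M$ has a model without conflicts, then $\M$ accepts.
\end{lemma}
\begin{proof}
Work in such a model. We first observe:
\begin{quote}
$(*)$ If $e$ satisfies $\exists r.\Tree(C)$, then for every position $p$ some cell of $e$ satisfies $C$ and has an entry with position $p$.
\end{quote}
Indeed, move to an $r$-successor of $e$ that satisfies $\Tree(C)$, and take $N$ further steps. In the $i$-th of them, choose an $r$-successor satisfying $\forall r^{N-i}.\cA_i$ or $\forall r^{N-i}.\neg\cA_i$, according to the $i$-th digit of $p$. The walk ends in the required cell.

Say that $e$ \emph{represents} $(s,\tau)$ if it satisfies $\Conf\sqcap\St_s$, has an $r$-predecessor, and has, for every $p$, a cell with entry $(p,\tau(p))$. By~\eqref{ax:init} and~$(*)$, the initial configuration is represented.

Suppose that $e$ represents $(s,\tau)$ and satisfies $\Next(s_t,\Step_t)$ for some $t=(s,a,b,s_t,d)$, as witnessed by its $r$-successor $e'$. We claim that $a=\tau(0)$ and that $e'$ represents $(s_t,\tau^t)$. Given $p$, use~$(*)$ to find a cell of $e'$ that satisfies $\Step_t$, with entry $(p,c)$ and veto $(p',c')$. Some cell of $e$ has entry $(p',\tau(p'))$, and there is no conflict, so $\tau(p')\ne c'$. Lemma~\ref{lem:step} yields $c=\tau^t(p)$, and for $p=-d$ it also yields $a=\tau(0)$. This proves the claim.

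Now let $e$ represent a non-final $(s,\tau)$. By~\eqref{ax:ex} or~\eqref{ax:un}, there is a letter $a$ such that $e$ satisfies $\Next(s_t,\Step_t)$ for some $t\in T(s,a)$ if $s$ is existential, and for all $t\in T(s,a)$ if $s$ is universal. As $T(s,a)\ne\emptyset$, the claim gives $a=\tau(0)$ in both cases. It then shows that some successor, respectively every successor, of $(s,\tau)$ is represented.

We can thus grow a run from the initial configuration using only represented configurations. The resulting tree is finite, since it is finitely branching and has no infinite branch. By~\eqref{ax:rej} it is accepting.
\end{proof}

\section{Detecting Conflicts with One CQ}\label{sec:query}

We state what is needed of the query and derive the theorem before constructing it.

\begin{lemma}\label{lem:query}
One can compute in polynomial time a CQ $q_\M$ of treewidth two, with $r$ as its only role name, such that
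\begin{enumerate}
\item[(a)] every model of $\K_\M$ that has a conflict satisfies $q_\M$, and
\item[(b)] every computation tree that satisfies $q_\M$ has a conflict.
\end{enumerate}
\end{lemma}

\begin{thm}\label{thm:main}
CQ entailment for $\ALCself$ is \TwoExpTime-hard. This holds even if only one role name is used, $\Self$ occurs once, and the query has treewidth two.
\end{thm}
\begin{proof}
If $\M$ accepts, the computation tree of an accepting run is a model of $\K_\M$ without conflicts (Lemma~\ref{lem:model}). It does not satisfy $q_\M$, by Lemma~\ref{lem:query}(b). Conversely, a model of $\K_\M$ that does not satisfy $q_\M$ has no conflicts, by Lemma~\ref{lem:query}(a), so $\M$ accepts (Lemma~\ref{lem:run}). Hence $\M$ accepts iff $\K_\M\not\models q_\M$. The theorem follows from Fact~\ref{fact:atm} and the closure of \TwoExpTime{} under complement.
\end{proof}

Let $k:=N+2$, the distance from a run node to the tips of its cells. We define
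\begin{align*}
q_\M&:=\Conf(u)\land r(u,v)\land\Conf(v)\land r^k(u,x)\land r^k(v,y)\land\bigwedge_{i=0}^N q_i,\\
q_i&:=r^k(z_i,x_i)\land\cA_i(x_i)\land r(x_i,x)\ \land\ r^{k+1}(z_i,y_i)\land\cB_i(y_i)\land r(y_i,y).
\end{align*}
The first five conjuncts place $x$ and $y$ at tips of consecutive configurations, and $q_i$ compares the $i$-th bits of the cells above them (Figure~\ref{fig:conflict}). The query has $O(N^2)$ atoms. Its underlying undirected graph consists of $N+2$ internally disjoint paths between $x$ and $y$, so it has treewidth two.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (m) at (0,0) {$e^-$};
\node (e) at (1.5,0) {$e$};
\node (f) at (5.5,0) {$f$};
\node (g) at (7,0) {$g$};
\node (e2) at (3,-1.1) {$e'$};
\node (f2) at (7,-1.1) {$f'$};
\node (g2) at (8.5,-1.1) {$g'$};
\draw[->] (m)--(e);
\draw[->] (e)--(e2);
\draw[->] (f)--(g);
\draw[->] (f2)--(g2);
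\draw[->,dashed] (e)--node[above]{\small $N+1$ steps}(f);
\draw[->,dashed] (e2)--node[above]{\small $N+1$ steps}(f2);
\path[->] (g) edge[loop right] (g);
\path[->] (g2) edge[loop right] (g2);
\end{tikzpicture}
\caption{With $x,y$ at $g,g'$, the triple $(z_i,x_i,y_i)$ goes to $(e^-,f,f')$ if both bits are $1$, and to $(e,g,g')$ if both are $0$.}
\label{fig:conflict}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
(a) Let $e^-,e,e',f,f'$ form a conflict. By~\eqref{ax:tip}, $f$ and $f'$ have $r$-successors $g$ and $g'$ with loops. Sending $(u,v,x,y)$ to $(e,e',g,g')$ satisfies the first five conjuncts. As the entry of $f$ equals the veto of $f'$, there are two cases for each $i$.
\begin{itemize}
\item $f$ satisfies $\cA_i$ and $f'$ satisfies $\cB_i$. Send $(z_i,x_i,y_i)$ to $(e^-,f,f')$.
\item $f$ satisfies $\neg\cA_i$ and $f'$ satisfies $\neg\cB_i$. Then $g$ satisfies $\cA_i$ and $g'$ satisfies $\cB_i$, by~\eqref{ax:tip}. Send $(z_i,x_i,y_i)$ to $(e,g,g')$. The loops make $r(x_i,x)$ and $r(y_i,y)$ true.
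\end{itemize}
In both cases, the walks in Figure~\ref{fig:conflict} have the required lengths $k$ and $k+1$, so $q_i$ holds.

\smallskip
(b) In a computation tree only tips have loops, and no walk can leave a tip. Therefore:
\begin{quote}
$(\dagger)$ A walk of length $m$ descends at most $m$ levels, and exactly $m$ levels unless it ends in a tip.
\end{quote}
Fix a match, and identify each variable with its value. Then $u$ and $v$ are run nodes, and $v$ is a child of $u$. Let $h:=\depth(u)$. The elements $x_0$ and $y_0$ carry names from $\Bits$, so they are cells or tips. Hence their $r$-successors $x$ and $y$ are tips. The only tips reachable in $k$ steps from a run node are those of its own cells. So $x$ is the tip of a cell $f$ of $u$, and $y$ is the tip of a cell $f'$ of $v$. In particular,
\[
\depth(f)=h+k-1,\qquad \depth(x)=\depth(f')=h+k,\qquad \depth(y)=h+k+1.
\]
Fix $i\in\{0,\dots,N\}$. The only $r$-predecessors of $x$ are $f$ and $x$. Exactly one of them satisfies $\cA_i$, and that one must be $x_i$. Apply~$(\dagger)$ to $r^k(z_i,x_i)$: if $x_i=f$ then $\depth(z_i)=h-1$, and if $x_i=x$ then $\depth(z_i)\ge h$.

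Likewise, $y_i$ is whichever of $f'$ and $y$ satisfies $\cB_i$. Apply~$(\dagger)$ to $r^{k+1}(z_i,y_i)$: if $y_i=f'$ then $\depth(z_i)=h-1$, and if $y_i=y$ then $\depth(z_i)\ge h$. Consequently,
\[
f \text{ satisfies } \cA_i\quad\Longleftrightarrow\quad \depth(z_i)=h-1\quad\Longleftrightarrow\quad f' \text{ satisfies } \cB_i.
\]
This holds for all $i$, so the entry of $f$ equals the veto of $f'$. Since every run node has a parent, we have found a conflict.
\end{proof}

\section{Conclusions}

The proof uses $\Self$ for one purpose: a loop at a leaf lets a query variable choose between that leaf and its parent. As the rest of the tree has no loops, a common ancestor can force two such choices to agree. This compares one bit, and $N+1$ such comparisons verify a step of a machine with $2^N$ tape cells.

Computation trees are finite, so the same reduction proves hardness of entailment over finite models. Moreover, as in~\cite{BR21}, assertions can be avoided at the price of a second role name $\mathit{aux}$. Replace~\eqref{ax:init} by $\top\sqsubseteq\exists\mathit{aux}.\Next(s_I,\neg\cA_0)$, and add an $\mathit{aux}$-edge from every element of a computation tree to its root. The proofs are otherwise unchanged.

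\end{document}
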